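# A functional equation for Witten zeta functions and the exact order of their trivial zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a functional equation for the Witten zeta function of every simple Lie algebra. For $\operatorname{Re}s<0$ it expresses the function as an absolutely convergent series over the coroot lattice, and in rank one it is Riemann's functional equation. We deduce that the order of vanishing at every negative even integer is exactly the rank, as conjectured by Au. We prove Au's conjecture at negative odd integers with at most finitely many exceptions for each root system, and with none in rank two. We also show that there are infinitely many poles in every type of rank at least two, and prove a Riemann–von Mangoldt formula.

## 1. Introduction

Let $\Phi$ be an irreducible reduced crystallographic root system of rank $r$, with Weyl group $W$ and Coxeter number $h$. Let $\Psi$ be the set of its $N=rh/2$ positive coroots. Identify the weight space with $\mathbb R^r$ using the fundamental weights. Coroots are then linear forms, and the simple coroots are the coordinates $x_1,\dots,x_r$. Put
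$$
C=\mathbb R_{>0}^r,\qquad P(x)=\prod_{\beta\in\Psi}\beta(x),\qquad \mathbf 1=(1,\dots,1),\qquad K=P(\mathbf 1),
$$
and $\mathbb N=\{1,2,\dots\}$. By Weyl's dimension formula, the Witten zeta function is
$$
\zeta_\Phi(s)=\sum_{V\text{ irreducible}}(\dim V)^{-s}=K^s\xi(s),\qquad \xi(s)=\sum_{x\in\mathbb N^r}P(x)^{-s}.
$$

### Previous results

The series converges for $\operatorname{Re}s>2/h$ [LL]. It continues meromorphically to $\mathbb C$, with only real poles and polynomial growth in vertical strips [Es]. Matuzas determined the leading residue and the second pole in all types, and further positive poles in classical types [M1–M3]. Au and Onodera evaluated $\zeta_\Phi(0)$ and $\zeta_\Phi'(0)$ [AO]. Negative poles have been studied in ranks two and three [Ro, Au2].

The strongest general result in the left half-plane is due to Au [Au1], who reports a similar unpublished result of Onodera. It settles the Kurokawa–Ochiai conjecture [KO] for simply connected compact Lie groups. Let $\kappa$ be the number of odd degrees of $W$. Thus $\kappa=\lfloor r/2\rfloor$ for $A_r$, $\kappa=1$ for $D_r$ with $r$ odd, $\kappa=2$ for $E_6$, and $\kappa=0$ otherwise. Au proved that, for $m\in\mathbb N$,
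$$
\operatorname{ord}_{s=-m}\zeta_\Phi\ \ge\ \begin{cases}r,& m\text{ even},\\ \kappa,& m\text{ odd}.\end{cases}\tag{1}
$$
He conjectured that equality always holds. To my knowledge, apart from individual computed values, this was open in every type except $A_1$ and $A_2$. For $A_2$, Onodera computed the leading coefficients [On].

Functional equations are known for the Euler double and Mordell–Tornheim zeta functions [Ma, OO], and the latter family includes type $A_2$. I know of none for general $\Phi$. The lack of one is remarked on in [Au1].

### New results

For a subspace $X\subseteq\mathbb R^r$, let $\Psi(X)$ be the set of $\beta\in\Psi$ that do not vanish identically on $X$, and let $N(X)=|\Psi(X)|$. Call $S\subseteq\Psi(X)$ *balanced on $X$* if $\sum_{\beta\in S}c_\beta\beta$ vanishes on $X$ for some numbers $c_\beta>0$. The empty set is balanced. Write $S^\perp$ for the common kernel of $S$, and $X_S=X\cap S^\perp$. The subspaces $S^\perp$, for $S\subseteq\Psi$, are the *flats*.

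Define rational functions $u_X(y)$ by $u_{\{0\}}=1$ and, for $X\ne0$,
$$
\bigl(y^{N(X)}-(-1)^{\dim X}\bigr)\,u_X=\sum_{\substack{S\ne\emptyset\\ \text{balanced on }X}}(-1)^{\dim X_S}(y-1)^{|S|}\,u_{X_S}.\tag{2}
$$
View $\gamma=(n_1,\dots,n_r)\in\mathbb N^r$ as the element $\gamma(x)=\sum n_jx_j$ of the coroot lattice, and put
$$
R_\gamma(y)=\bigl(y^N+(-1)^r\bigr)u_{\ker\gamma}(y),\qquad L_\gamma(s)=\int_C P(x)^{-s}e^{-2\pi\gamma(x)}\,dx .
$$

**Theorem A (functional equation).** Only finitely many distinct rational functions $R_\gamma$ occur. For $\operatorname{Re}s<0$,
$$
\boxed{\ \xi(s)=e^{-\pi i(Ns+r)/2}\sum_{\gamma\in\mathbb N^r}R_\gamma(e^{\pi is})\,L_\gamma(s).\ }\tag{3}
$$
The series converges absolutely and locally uniformly away from the poles of the factors $R_\gamma(e^{\pi is})$.

For $r=1$ we have $R_\gamma=y-1$, and (3) reads $\zeta(s)=2(2\pi)^{s-1}\sin(\pi s/2)\Gamma(1-s)\zeta(1-s)$. In higher rank the right side is a series of integrals, and no self-duality is asserted.

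**Theorem B (trivial zeros).**

1. At every negative even integer $-m$, the order of $\zeta_\Phi$ is exactly $r$. More precisely,
$$
(-1)^{Nm/2}\,\frac{\xi^{(r)}(-m)}{r!}\ \ge\ \pi^r\int_C P(x)^m\prod_{j=1}^r\frac{dx_j}{e^{2\pi x_j}-1}\ >\ 0 .
$$
2. At all but finitely many negative odd integers, the order of $\zeta_\Phi$ is exactly $\kappa$. If $r\le2$, there are no exceptions.

Orders add in products, so the order at negative even integers equals the rank for every semisimple Lie algebra. For $r\ge3$, part 2 falls short of Au's conjecture: I neither exclude the finitely many exceptions nor bound them explicitly.

**Theorem C (poles).**

1. The order of a pole $s$ with $\operatorname{Re}s<0$ is at most the greatest length $k$ of a chain of flats $0\ne X_1\subsetneq\dots\subsetneq X_k\ne\mathbb R^r$ such that $N(X_j)s\in\dim X_j+2\mathbb Z$ for all $j$.
2. For each real $s_0$, the order of $\zeta_\Phi$ at $s_0-2k$ is the same for all large integers $k$.
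3. If $r\ge2$, then $\zeta_\Phi$ has infinitely many poles.

The parity condition in part 1 explains the missing negative poles that Au found in rank two [Au2].

**Theorem D (nonreal zeros).** There are $\sigma_0,T_0>0$ such that every zero with $|\operatorname{Im}s|\ge T_0$ has $|\operatorname{Re}s|<\sigma_0$. The number of zeros with $T_0<\operatorname{Im}s\le T$, counted with multiplicity, is
$$
\frac{NT}{2\pi}\log\frac{NT}{2\pi e}+\frac{T}{2\pi}\log\frac MK+O(\log T),
$$
where $M$ is the maximum of $P$ on the simplex $\Delta=\{x\in C:\sum x_j=1\}$.

### Method and conventions

We start from a known integral of Hurwitz zeta functions [KMT, Au1] and unfold it into a sum over the coroot lattice. Each Weyl orbit contributes an integral of $|P|^{-s}$ over an affine hyperplane. The main new step, Proposition 4, expresses that integral through the bounded chambers of the hyperplane, with the explicit coefficients $u_X$. The recursion (2) then shows that no cancellation occurs at even integers.

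Lemmas 2 and 3 are relatives of the parabolic root count and the Stokes relation in [M2]. Contour relations of this kind go back to Aomoto and to Dotsenko and Fateev.

Rank one is classical, so we assume $r\ge2$. When $s$ is present, we write $y=e^{\pi is}$ and $z=e^{\pi is/2}$. Complex powers are principal. The hyperplanes $\{\gamma=c\}$ carry the measure $dx/d\gamma$.

## 2. The coefficients and the dual series

Stiemke's theorem of the alternative says that $S$ is balanced on $X$ if and only if
$$
\{v\in X:\beta(v)\ge0\text{ for all }\beta\in S\}=X_S.\tag{4}
$$
This holds exactly when the cone on the left is a linear subspace.

**Lemma 1.**

(a) If $X\cap\overline C\ne0$, then $u_X=0$. Otherwise $u_X(y)\to1$ as $y\to\infty$.

(b) Let $d=\dim X$. Then $u_X/(y-1)^{2\lceil d/2\rceil}$ is regular and nonnegative at $y=1$.

(c) For $\gamma\in\mathbb N^r$,
$$
R_\gamma=\sum_S(-1)^{\dim S^\perp}(y-1)^{|S|}\,u_{S^\perp},\tag{5}
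$$
where $S$ runs over the subsets of $\Psi$ such that $\gamma=\sum_{\beta\in S}c_\beta\beta$ with all $c_\beta>0$. In particular, only finitely many $R_\gamma$ occur.

*Proof.* We prove (a) and (b) by induction on $\dim X$. Both are clear for $X=0$.

(a) Suppose $0\ne v\in X\cap\overline C$. By (4), $v\in X_S$ for every balanced $S$, so every term on the right of (2) vanishes. If $X\cap\overline C=0$, then $S=\Psi(X)$ is balanced and has $X_S=0$. It contributes $(y-1)^{N(X)}$, and the other terms are $O(|y|^{N(X)-1})$.

(b) Let $S\ne\emptyset$ be balanced, and put $d'=\dim X_S$. The restrictions of $S$ to $X$ are linearly dependent, so $|S|\ge d-d'+1$. The corresponding term of (2) therefore vanishes at $y=1$ to order at least
$$
d-d'+1+2\lceil d'/2\rceil\ \ge\ d+1 .
$$
Equality requires $d'$ to be even, and then $(-1)^{d'}=1$. So the right side of (2), divided by $(y-1)^{d+1}$, is regular and nonnegative at $1$. The factor on the left is asymptotic to $N(X)(y-1)$ if $d$ is even, and to $2$ if $d$ is odd.

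(c) Put $X=\ker\gamma$. Equation (2) says that $y^{N(X)}u_X$ is the sum over all balanced sets, including the empty one. Multiply by
$$
y^{N-N(X)}=\sum_{S'\subseteq\Psi\setminus\Psi(X)}(y-1)^{|S'|}.
$$
Then $y^Nu_X$ is the same sum over all $S\subseteq\Psi$ having a positive combination that is a multiple of $\gamma$. The empty set contributes $(-1)^{r-1}u_X$. For nonempty $S$ the multiple is positive, and $X_S=S^\perp$. ∎

If $X=\mathbb Rv$ is a line, and $a$ elements of $\Psi$ are positive at $v$ and $b$ are negative, then (2) gives
$$
u_X=\frac{(y^a-1)(y^b-1)}{y^{a+b}+1}.\tag{6}
$$

For $\gamma\in\mathbb N^r$, put
$$
[\gamma]=n_1\cdots n_r,\qquad \Delta_\gamma=C\cap\{\gamma=1\},\qquad J_\gamma(s)=\int_{\Delta_\gamma}P^{-s},\qquad M_\gamma=\max_{\Delta_\gamma}P .
$$
Homogeneity gives $L_\gamma(s)=(2\pi)^{Ns-r}\Gamma(r-Ns)J_\gamma(s)$. On $C$ we have
$$
[\gamma]^{-N}P(x)\le P(x_1/n_1,\dots,x_r/n_r)\le[\gamma]^{-1}P(x).
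$$
Hence $M_\gamma\le M/[\gamma]$, and for $\sigma>0$,
$$
[\gamma]^{-1-N\sigma}\ \le\ \frac{L_\gamma(-\sigma)}{L_{\mathbf 1}(-\sigma)}\ \le\ [\gamma]^{-1-\sigma}.\tag{7}
$$
This proves the convergence statement in Theorem A.

Let
$$
\chi(a)=2(2\pi)^{a-1}\Gamma(1-a)\sin\frac{\pi a}2=\frac{(2\pi)^a}{2\Gamma(a)\cos(\pi a/2)}
$$
be the factor in Riemann's functional equation. Since $e^{-\pi i(Ns+r)/2}(y^N+(-1)^r)=2\cos\frac{\pi(Ns-r)}2$, equation (3) is equivalent to
$$
\xi(s)=\chi(Ns-r+1)\sum_{\gamma\in\mathbb N^r}u_{\ker\gamma}(y)\,J_\gamma(s).\tag{8}
$$

## 3. Reduction to bounded chambers

**Lemma 2.** There is $s_1>r/N$ such that every $J_\gamma$ is holomorphic for $\operatorname{Re}s<s_1$. For $s$ in the interval $I=(r/N,s_1)$, the function $|P|^{-s}$ is integrable on $\{\gamma=1\}$ for every nonzero linear form $\gamma$.

*Proof.* Let $x\in\Delta$, and number the nodes so that $x_1\le\dots\le x_r$. Let $N_j$ be the number of positive coroots supported on the first $j$ nodes, with $N_0=0$. Every component of a proper Dynkin subdiagram has Coxeter number less than $h$. Hence $jh/2-N_j\ge1/2$ for $0<j<r$, and
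$$
P(x)\ge\prod_jx_j^{N_j-N_{j-1}}=(x_1\cdots x_r)^{h/2}\prod_{j<r}\Bigl(\frac{x_{j+1}}{x_j}\Bigr)^{jh/2-N_j}\ge r^{-1/2}(x_1\cdots x_r)^{h/2-1/(2r)}.
$$
So $\int_\Delta P^{-s}<\infty$ for $s<s_1:=(h/2-1/(2r))^{-1}$. Radial projection gives
$$
\int_{C\cap\{\gamma=1\}}P^{-s}=\int_{\Delta\cap\{\gamma>0\}}P^{-s}\,\gamma^{Ns-r}.
$$
The last factor is bounded if $\gamma\in\mathbb N^r$ or $s>r/N$. The other Weyl chambers are handled by the $W$-invariance of $|P|$. ∎

Put
$$
\varepsilon(v,x)=\sum_{\beta\in\Psi}\operatorname{sgn}\beta(v)\,\operatorname{sgn}\beta(x).
$$
Then $\varepsilon(wv,wx)=\varepsilon(v,x)$ for $w\in W$. Given $s>0$, call an affine subspace $A$ *admissible* if $P|_A\not\equiv0$ and $|P|^{-s}$ is integrable on $A$. By Fubini's theorem, if we foliate an admissible subspace by parallel affine subspaces, almost all leaves are admissible.

**Lemma 3.** If $A$ is admissible and $v\neq0$ is parallel to $A$, then
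$$
\int_A|P(x)|^{-s}z^{\varepsilon(v,x)}\,dx=0.
$$

*Proof.* By Fubini's theorem we may assume that $A$ is a line $x_0+\mathbb Rv$. When $\beta(v)\ne0$, write $\beta(x_0+tv)=\beta(v)(t-t_\beta)$. Up to a constant, the integrand is the boundary value of
$$
f(t)=\prod_{\beta(v)\ne0}\bigl(-i(t-t_\beta)\bigr)^{-s},
$$
which is holomorphic for $\operatorname{Im}t>0$. Integrability forces $f(t)=O(|t|^{-1-\delta})$ at infinity for some $\delta>0$. Thus $\int_{\mathbb R}f(t+i\eta)\,dt=0$ for $\eta>0$. Since $|f(t+i\eta)|\le|f(t)|$, we may let $\eta\to0$. ∎

For $x$ in the open Weyl chamber $wC$, put $U_X(x)=u_{w^{-1}X}(y)$.

**Proposition 4.** Let $s>0$ be irrational, and let $A$ be an admissible translate of a subspace $X$. Then
$$
\int_A|P|^{-s}=\int_AU_X\,|P|^{-s}.
$$

*Proof.* Since $y$ is not a root of unity, all values $u_X(y)$ are finite. We use induction on $\dim X$, the case $X=0$ being trivial.

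For $x\in wC$, the forms $\beta^x=\operatorname{sgn}(\beta(x))\,\beta$ are the coroots that are positive on $wC$. Call $S\subseteq\Psi(X)$ *$x$-balanced* if a positive combination of the $\beta^x$, $\beta\in S$, vanishes on $X$. Put $D=y^{N(X)}-(-1)^{\dim X}\ne0$. Transporting (2) by $w$ gives
$$
D\,U_X(x)=\sum_{S\neq\emptyset\ x\text{-balanced}}(-1)^{\dim X_S}(y-1)^{|S|}\,U_{X_S}(x).
$$
Multiply by $|P|^{-s}$ and integrate over $A$. Whether $S$ is $x$-balanced depends only on the coset $x+X_S$. So Fubini's theorem and the induction hypothesis allow us to replace each $U_{X_S}$ by $1$. We obtain
$$
D\int_AU_X|P|^{-s}=\int_A\bigl(G-(-1)^{\dim X}\bigr)|P|^{-s},\qquad G(x)=\sum_{S\ x\text{-balanced}}(-1)^{\dim X_S}(y-1)^{|S|},\tag{9}
$$
where the last sum includes the empty set.

The hyperplanes $\ker\beta$ partition $X$ into relatively open cones $F$, one of which is $\{0\}$. Let $Q$ be a closed convex cone that is a union of such cones. By Euler's relation, $\sum_{F\subseteq Q}(-1)^{\dim F}$ equals $(-1)^{\dim Q}$ if $Q$ is a subspace, and $0$ otherwise. Apply this to $Q=\{v\in X:\beta^x(v)\ge0\text{ for }\beta\in S\}$, use (4), and sum over all $S\subseteq\Psi(X)$ with weight $(y-1)^{|S|}$. The result is
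$$
G(x)=\sum_F(-1)^{\dim F}y^{n(F,x)},\qquad n(F,x)=\#\{\beta\in\Psi(X):\beta^x\ge0\text{ on }F\}.
$$
For $v\in F$, the number $2n(F,x)-\varepsilon(v,x)$ does not depend on $x$. By Lemma 3, every term with $F\ne\{0\}$ integrates to zero against $|P|^{-s}$. The remaining term is $y^{N(X)}$. So the right side of (9) equals $D\int_A|P|^{-s}$. ∎

## 4. Proof of Theorem A

If $P(x)\ne0$, then $\prod_\beta(i\beta(x))^{-s}=|P(x)|^{-s}z^{-\varepsilon(\mathbf 1,x)}$. Hence
$$
\sum_{w\in W}\prod_{\beta\in\Psi}\bigl(i\beta(wx)\bigr)^{-s}=\Omega(s)\,|P(x)|^{-s},\qquad \Omega(s)=\sum_{w\in W}z^{2\ell(w)-N}.\tag{10}
$$
For a real linear form $\gamma$, define the polytope
$$
\Pi_\gamma=\Bigl\{t\in\mathbb R_{\ge0}^\Psi:\sum_\beta t_\beta\beta=\gamma\Bigr\}.
$$
Give it Lebesgue measure $dt$ in the $N-r$ coordinates indexed by nonsimple coroots. For $s>1$, put
$$
T_\gamma(s)=\Gamma(s)^{-N}\int_{\Pi_\gamma}\prod_\beta t_\beta^{s-1}\,dt .
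$$
This is continuous in $\gamma$, and it vanishes unless all coordinates of $\gamma$ are positive.

### Step 1. Unfolding

We show that each $T_\gamma$, $\gamma\in\mathbb N^r$, continues meromorphically, and that for $\operatorname{Re}s<0$, outside a discrete set,
$$
\Omega(s)\xi(s)=(2\pi)^{Ns}\sum_{\gamma\in\mathbb N^r}T_\gamma(s),\tag{11}
$$
with absolute convergence.

For $s>1$ and $0<t<1$, Hurwitz's formula states that
$$
\frac{(2\pi)^s}{\Gamma(s)}\,\zeta(1-s,t)=\sum_{k\ne0}(ik)^{-s}e^{2\pi ikt}.
$$
Multiply $N$ copies and integrate over the torus $\{t\in(\mathbb R/\mathbb Z)^\Psi:\sum t_\beta\beta\in\mathbb Z^r\}$. The characters trivial on this torus are the vectors $(\beta(x))_{\beta}$ with $x\in\mathbb Z^r$. By (10), we obtain the formula of [KMT, Au1]:
$$
\Omega(s)\xi(s)=\frac{(2\pi)^{Ns}}{\Gamma(s)^N}\sum_{\delta\in\mathbb Z^r}\int_{Q_\delta}\prod_\beta\zeta(1-s,t_\beta)\,dt,\qquad Q_\delta=\Pi_\delta\cap[0,1]^\Psi .\tag{12}
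$$
Only finitely many $Q_\delta$ have positive measure, and we discard the others.

We use Atiyah's theorem [At]. Let $f\ge0$ be a nonzero polynomial on $\mathbb R^d$, and let $Q$ be defined by finitely many polynomial inequalities. Then $f^\lambda1_Q$ continues to a meromorphic family of distributions on $\mathbb R^d$, with poles of order at most $d$.

Substitute $\zeta(1-s,t)=t^{s-1}+\zeta(1-s,1+t)$ in (12) and expand. For each $E\subseteq\Psi$ we get the pairing
$$
\Bigl\langle\, 1_{Q_\delta}\prod_{\beta\in E}t_\beta^{s-1},\ \ \prod_{\beta\notin E}\zeta(1-s,1+t_\beta)\Bigr\rangle .
$$
The first entry is a meromorphic family of compactly supported distributions, by Atiyah's theorem with $f=\prod_{\beta\in E}t_\beta^2$. The second is smooth near $Q_\delta$ and meromorphic in $s$.

For $\operatorname{Re}s<0$, the series $\zeta(1-s,1+t)=\sum_{k\ge1}(k+t)^{s-1}$ converges absolutely in every $C^j$ norm near $[0,1]$. Away from the poles we may therefore expand the pairing into an absolutely convergent series. Put $k_\beta=0$ for $\beta\in E$. The term indexed by $k=(k_\beta)$ is the continuation of the integral of $\prod t_\beta^{s-1}$ over
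$$
\Pi_\gamma\cap\bigl(k+[0,1]^\Psi\bigr),\qquad \gamma=\delta+\sum_\beta k_\beta\beta .
$$
For fixed $\gamma$, these finitely many pieces tile $\Pi_\gamma$. This proves (11).

We also recall Au's deduction of (1) from (12). At a negative integer the integrals have poles of order at most $N-r$, so $\Omega\xi$ vanishes to order at least $r$. Moreover $\Omega(s)=\prod_j\sin(\pi d_js/2)/\sin(\pi s/2)$, where the $d_j$ are the degrees of $W$. This has order $0$ at even integers and $r-\kappa$ at odd integers.

### Step 2. Hyperplane integrals

For $s\in I$ and $0\ne\gamma\in\mathbb Z^r$, put
$$
B(\gamma)=\int_{\gamma=1}\prod_\beta\bigl(i\beta(x)\bigr)^{-s},\qquad a=Ns-r+1 .
$$
The integral converges by Lemma 2.

If neither $\gamma$ nor $-\gamma$ lies in $\mathbb N^r$, then $B(\gamma)=0$. Indeed, $\ker\gamma$ then contains some $v\in\overline C\setminus\{0\}$. On each line parallel to $v$, the integrand is a constant multiple of $|P(x)|^{-s}z^{\varepsilon(-v,x)}$, and Lemma 3 applies.

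For $\gamma\in\mathbb N^r$ we claim that
$$
(2\pi)^{Ns}T_\gamma(s)=\chi(a)\bigl(B(\gamma)+B(-\gamma)\bigr)\qquad(s\in I\text{ irrational}).\tag{13}
$$
Choose $v\in C$ with $\gamma(v)=1$, and put
$$
\phi_s(\lambda)=\int_{\ker\gamma}\prod_\beta\beta(\lambda v+ix)^{-s}\,dx .
$$
Locally uniformly in $\operatorname{Re}\lambda>0$, we have $|\beta(\lambda v+ix)|\gg\max(1,|\beta(v+x)|)$. By Lemma 2, $\phi_s(\lambda)$ is therefore holomorphic for $\operatorname{Re}\lambda>0$ and $\operatorname{Re}s>r/N$. Scaling gives $\phi_s(\lambda)=\lambda^{-a}\phi_s(1)$ for $\lambda>0$, and hence for $\operatorname{Re}\lambda>0$.

For $s>1$, the Laplace transform of the function $\gamma\mapsto T_\gamma(s)$ is $\prod_\beta\beta(x)^{-s}$, which is integrable on $v+i\mathbb R^r$. Fourier inversion, with $\mathbb R^r=\mathbb Rv\oplus\ker\gamma$, gives
$$
T_\gamma(s)=(2\pi)^{-r}\int_{\mathbb R}e^{1+i\tau}\phi_s(1+i\tau)\,d\tau=\frac{(2\pi)^{1-r}}{\Gamma(a)}\,\phi_s(1).
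$$
By continuation, the outer equality holds for $\operatorname{Re}s>r/N$.

Now take $s\in I$ and $\lambda=\eta\pm i$, and let $\eta\downarrow0$. Since $|\beta(\lambda v+ix)|\ge|\beta(\pm v+x)|$, dominated convergence gives $B(\pm\gamma)=e^{\mp\pi ia/2}\phi_s(1)$. This proves (13).

### Step 3. Summing over a Weyl orbit

Fix $\gamma\in\mathbb N^r$ and an irrational $s\in I$. Write $\gamma w=\gamma\circ w$, and let $W'=\{w\in W:\gamma w\in\mathbb N^r\}$. Let $w_0$ be the longest element of $W$. Then $W'w_0=\{w:-\gamma w\in\mathbb N^r\}$. Since $-w_0$ permutes $\Psi$, we have $B(\gamma ww_0)=B(-\gamma w)$. Step 2 and (10) give
$$
(2\pi)^{Ns}\sum_{w\in W'}T_{\gamma w}(s)=\chi(a)\sum_{w\in W}B(\gamma w)=\chi(a)\,\Omega(s)\int_{\gamma=1}|P|^{-s}.
$$
Apply Proposition 4 to the last integral, and split it over the chambers $wC$. If $w\notin W'$, then either $wC$ misses $\{\gamma=1\}$, or $u_{\ker\gamma w}=0$ by Lemma 1(a). Hence
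$$
(2\pi)^{Ns}\sum_{w\in W'}T_{\gamma w}(s)=\chi(a)\,\Omega(s)\sum_{w\in W'}u_{\ker\gamma w}(y)\,J_{\gamma w}(s).
$$
Both sides are finite sums of functions meromorphic for $\operatorname{Re}s<s_1$, so the identity holds throughout that half-plane.

Take $\operatorname{Re}s<0$, divide by the order of the stabilizer of $\gamma$, and sum over all orbits that meet $\mathbb N^r$. By (11) we obtain (8), multiplied by $\Omega\not\equiv0$. This proves Theorem A. ∎

Theorem C(1) follows at once. By (5), only the functions $u_X$ of proper flats $X$ occur in (3). By (2), each is a sum of polynomials divided by products $\prod_j\bigl(y^{N(X_j)}-(-1)^{\dim X_j}\bigr)$ along strict chains of nonzero flats.

**Example.** In rank two, suppose that $a$ positive coroots lie strictly on one side of $\mathbb R\gamma$ and $b$ on the other, so that $a+b\in\{N-1,N\}$. By (6), the coefficient of $L_\gamma(s)$ in (3) is
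$$
4\sin\frac{\pi as}2\,\sin\frac{\pi bs}2\cdot\frac{\cos(\pi Ns/2)}{\cos(\pi(a+b)s/2)}.
$$
As a check on the normalization, for $B_2$ at $s=-1$ the series sums to $-0.002455\ldots$. This agrees with the value $-11/4480$ given by Au's Bernoulli-number formula [Au2].

## 5. Negative even integers

Consider a term of (5), and put $d=\dim S^\perp$. Then $|S|\ge r-d$. By Lemma 1(b), the term vanishes at $y=1$ to order at least
$$
r-d+2\lceil d/2\rceil\ \ge\ r.
$$
It can contribute to the coefficient of $(y-1)^r$ only if $d$ is even, and then its contribution is nonnegative. The set of simple coroots always occurs in (5), and it contributes $1$. Therefore
$$
R_\gamma(y)=c_\gamma(y-1)^r+O\bigl((y-1)^{r+1}\bigr),\qquad c_\gamma\in\mathbb Q,\quad c_\gamma\ge1 .
$$
Let $m>0$ be even. As $s\to-m$ we have $y-1\sim\pi i(s+m)$, so (3) gives
$$
\lim_{s\to-m}\frac{\xi(s)}{(s+m)^r}=(-1)^{Nm/2}\,\pi^r\sum_{\gamma\in\mathbb N^r}c_\gamma\int_CP(x)^me^{-2\pi\gamma(x)}\,dx .
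$$
Every integral is positive. Using $c_\gamma\ge1$ and summing the geometric series proves Theorem B(1). ∎

## 6. Negative odd integers and poles

Fix $s_0\in\mathbb R$ and put $y_0=e^{\pi is_0}$. Write the Laurent expansions $R_\gamma(y)=\sum_ja_{\gamma,j}(y-y_0)^j$, and put
$$
F_j(\sigma)=\sum_{\gamma\in\mathbb N^r}a_{\gamma,j}\,L_\gamma(-\sigma)\qquad(\operatorname{Re}\sigma>0).
$$
For each $j$, the $a_{\gamma,j}$ take finitely many values. Near any negative point of $s_0+2\mathbb Z$, equation (3) reads
$$
\xi(s)=e^{-\pi i(Ns+r)/2}\sum_jF_j(-s)\,(y-y_0)^j.\tag{14}
$$
Let $j_0$ be the least $j$ with $F_j\not\equiv0$. The next proposition proves Theorem C(2).

**Proposition 5.** For all large integers $k$, we have $\operatorname{ord}_{s=s_0-2k}\xi=j_0$.

*Proof.* By (14), it suffices to show that $F_{j_0}(\sigma)\ne0$ for all large real $\sigma$. Let $g_\gamma(t)$ be the measure of $\{x\in\Delta_\gamma:P(x)>t\}$, and put $g=\sum_\gamma a_{\gamma,j_0}g_\gamma$. Then $F_{j_0}(\sigma)$ is a positive multiple of
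$$
\int_0^Mt^{\sigma-1}g(t)\,dt,
$$
and $g$ is integrable by (7). Since $M_\gamma\le M/[\gamma]$, the sum defining $g$ is finite on every interval $[\eta,M]$ with $\eta>0$. Taking real or imaginary parts, we may assume that $g$ is real and not zero almost everywhere. Let $t_0>0$ be the maximum of its essential support.

The fibre volumes of a bounded semialgebraic family are definable in the structure $\mathbb R_{\mathrm{an},\exp}$ [CLR], and this structure is o-minimal [DM]. So on $[t_0/2,t_0]$, the sets where $g$ is positive, negative or zero are finite unions of points and intervals. Thus $g$ has a constant nonzero sign on some interval $(t_1,t_0)$ with $t_1>0$.

Fix $t_2\in(t_1,t_0)$. The integral over $(t_1,t_0)$ has absolute value $\gg t_2^\sigma$, while the integral over $(0,t_1)$ is $O(t_1^\sigma)$. ∎

To bound $j_0$ from above, it now suffices to show that one $F_j$ is not identically zero. We do this by letting $\sigma\downarrow0$ and using (7). Note that $L_{\mathbf 1}(-\sigma)\to(2\pi)^{-r}$. We also use the fact that all coefficients of coroots are at most $6$.

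### Proof of Theorem B(2)

Take $y_0=-1$. Given a numbering of the Dynkin nodes, let $\Psi_j$ be the set of positive coroots whose last nonzero coordinate is the $j$th, and put $k_j=|\Psi_j|$. Call $\gamma$ *lacunary* for this numbering if $n_j\ge7n_{j+1}$ for all $j<r$. Then $n_j>6\sum_{l>j}n_l$.

For such $\gamma$, a set $S$ occurs in (5) if and only if it meets every $\Psi_j$. Indeed, if $S$ misses $\Psi_j$, then every nonnegative combination of $S$ has $n_j\le6\sum_{l>j}n_l$. Conversely, choose $\beta_j\in S\cap\Psi_j$, and solve the triangular system $\gamma=\sum t_j\beta_j$ from $j=r$ downwards. This gives $0<t_j\le n_j$, so $\gamma$ is interior to the cone spanned by $S$, and $S^\perp=0$. Therefore
$$
R_\gamma=\prod_{j=1}^r(y^{k_j}-1).\tag{15}
$$
At $y=-1$, a factor with $k_j$ odd equals $-2$. A factor with $k_j$ even is asymptotic to $-k_j(y+1)$.

Let $\kappa'$ be the least number of even $k_j$, over all numberings. By (15), $(-1)^ra_{\gamma,\kappa'}\ge0$ whenever $\gamma$ is lacunary for some numbering. For a numbering that attains $\kappa'$, this coefficient is at least $1$.

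If $\gamma$ is lacunary for no numbering, then two of its coordinates have ratio in $[1/7,7]$. The sum of $[\gamma]^{-1-\sigma}$ over these $\gamma$ is $O(\sigma^{2-r})$. By symmetry, the sum of $[\gamma]^{-1-N\sigma}$ over the lacunary $\gamma$ of any one numbering is then $\gg\sigma^{-r}$. By (7), $(-1)^rF_{\kappa'}(\sigma)\to+\infty$ as $\sigma\downarrow0$. Thus $j_0\le\kappa'$.

The following chains of subdiagrams give numberings with exactly $\kappa$ even $k_j$. A chain that starts at a diagram from another row uses that row's numbering first.

| Type | Chain | New values of $k_j$ |
|---|---|---|
| $A_r$ | $A_1\subset A_2\subset\cdots$ | $1,2,\dots,r$ |
| $B_r,\ C_r$ | $A_1\subset B_2\subset B_3\subset\cdots$, or its dual | $1,3,\dots,2r-1$ |
| $D_{2n}$ | $A_1\subset A_1^2\subset A_1^3\subset D_4\subset D_4A_1\subset D_6\subset\cdots$ | $1,1,1,9,1,17,\dots,1,8n-7$ |
| $D_{2n+1}$ | $D_{2n}\subset D_{2n+1}$ | $4n$ |
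| $E_6$ | $D_5\subset E_6$ | $16$ |
| $E_7$ | $D_6\subset E_7$ | $33$ |
| $E_8$ | $E_7\subset E_8$ | $57$ |
| $F_4$ | $B_3\subset F_4$ | $15$ |
| $G_2$ | $A_1\subset G_2$ | $5$ |

Hence $j_0\le\kappa$. Proposition 5 and Au's bound (1) give $j_0=\kappa$, and so the order is $\kappa$ at all but finitely many negative odd integers.

In rank two, (6) shows that every $R_\gamma$ is positive on $(-1,0)$. Let $j$ be the least order of any $R_\gamma$ at $-1$. Then the $a_{\gamma,j}$ are nonnegative and not all zero, so $F_j(\sigma)>0$ for every $\sigma>0$. Thus $j=j_0=\kappa$, and by (14) the order is $\kappa$ at every negative odd integer. ∎

### Proof of Theorem C(3)

Call a one-dimensional flat *binomial* if it is spanned by a vector with exactly two nonzero coordinates, of opposite signs. Let $\nu$ be the largest value of $N(X)$ among binomial flats. We show that $1/\nu-2k$ is a pole for all large $k$.

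First, binomial flats exist and $\nu\ge N/2$. In type $A_r$, in the standard model, take the weight $e_2+\dots+e_{p+1}$ with $p=\lfloor(r+1)/2\rfloor$. It has $N(X)=p(r+1-p)\ge N/2$. In the other types, choose an end node $j$ whose removal leaves $A_{r-1}$, or $B_3$ in type $F_4$. The image of the fundamental weight $\omega_j$ under the $j$th simple reflection spans a binomial flat, and at most $N/2$ positive coroots vanish on it.

Call $\gamma\in\mathbb N^r$ *exceptional* if $\ker\gamma$ contains a nonbinomial one-dimensional flat, or two binomial flats. We claim that
$$
\sum_{\gamma\text{ exceptional}}[\gamma]^{-1-\sigma}=O(\sigma^{3-r}).\tag{16}
$$
In the first case, $p\ge3$ coordinates of $\gamma$ satisfy a fixed linear relation with nonzero coefficients. The largest of them is determined by the others. The sum over these coordinates is therefore $\ll\sum_nn^{-2}(1+\log n)^{p-2}<\infty$, and each remaining coordinate contributes $O(1/\sigma)$. In the second case, three coordinates, or two disjoint pairs of coordinates, are in fixed ratios, and the same bound follows.

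Let $\gamma$ be nonexceptional. A flat of dimension at least two contains at least two one-dimensional flats. So $\ker\gamma$ contains at most one nonzero flat, and that flat is binomial. If there is none, $R_\gamma$ is a polynomial. If there is one, say $X$, then (5) gives
$$
R_\gamma=\text{polynomial}-(y-1)^{r-1}H(y)\,u_X(y),\qquad H(y)=\sum_F(y-1)^{\dim F}.
$$
Here $F$ runs over the nonempty faces of the polytope $\{t\in\Pi_\gamma:t_\beta=0\text{ for }\beta\in\Psi(X)\}$. Every vertex of this polytope has exactly $r-1$ nonzero coordinates. So it is either empty or simple, of dimension $e=N-N(X)-r+1$. In the latter case $H$ is its $h$-polynomial, which is palindromic of degree $e$ with nonnegative coefficients.

Take $y_0=e^{\pi i/\nu}$. By (6), $u_X$ has a pole at $y_0$ only if $N(X)=\nu$. In that case $e<\nu$, so $y_0^{-e/2}H(y_0)>0$ if the polytope is nonempty. Also $a,b\ge1$ and $a+b=\nu$ in (6), so
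$$
(y_0^a-1)(y_0^b-1)=-4i\sin\frac{\pi a}{2\nu}\sin\frac{\pi b}{2\nu}\in-i\,\mathbb R_{>0}.
$$
Hence the nonzero residues $a_{\gamma,-1}$ of nonexceptional $\gamma$ all lie on one ray in $\mathbb C$.

Fix a binomial flat $X$ with $N(X)=\nu$, supported on nodes $j,j'$. Its annihilator is spanned by the other $r-2$ simple coroots and one positive coroot involving both $j$ and $j'$. The polytope is therefore nonempty whenever $\gamma|_X=0$ and $n_l\ge7n_j$ for all $l\ne j,j'$. By (7) and (16), we get $|F_{-1}(\sigma)|\gg\sigma^{2-r}$ as $\sigma\downarrow0$. Thus $j_0\le-1$, and Proposition 5 completes the proof. ∎

## 7. Nonreal zeros

Put $d=r-1$.

**Lemma 6.** Uniformly for $\gamma\in\mathbb N^r$ and $\operatorname{Re}s\le-1$,
$$
[\gamma]\,M_\gamma^{s}\,J_\gamma(s)=\lambda_\gamma(-s)^{-d/2}+O\bigl(|s|^{-(d+1)/2}\bigr),
$$
where the constants $\lambda_\gamma$ are positive and bounded.

*Proof.* Rescaling the coordinates turns the left side into $\int_\Delta e^{s\psi}$, where $\psi=\log(\max_\Delta p/p)$. Here $p$ is a product of $N$ linear forms $\ell$, among them $x_1,\dots,x_r$, each with nonnegative coefficients summing to $1$. On $\Delta$ we have $p\le x_1\cdots x_r$, and $p=r^{-N}$ at the barycentre. So the maximum point $x^0$ has all coordinates at least $r^{-N}$. All estimates below are consequently uniform in $\gamma$.

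Use polar coordinates $x^0+t\omega$. On each ray,
$$
\psi(t)=-\sum_\ell\log(1-a_\ell t),\qquad \sum a_\ell=0,\qquad \sum a_\ell^2\asymp1 .
$$
This convex function increases from $0$ to $\infty$. The ray contributes $\int_0^\infty e^{s\psi}k(\psi)\,d\psi$, where $k=t^{d-1}\,dt/d\psi$.

For $\psi\le\eta$, with $\eta$ a small constant, $t$ is an analytic function of $\sqrt\psi$ with uniform bounds. For $\psi\ge\eta$, convexity gives $\psi'\gg1$. Put $b_\ell=a_\ell/(1-a_\ell t)$, so that $\psi^{(j)}=(j-1)!\sum b_\ell^j$. The negative $b_\ell$ are bounded, so $\psi^{(j)}=O((\psi')^j)$. Hence every derivative of the inverse function $t(\psi)$ is bounded for $\psi\ge\eta$.

It follows that $k=c\,\psi^{d/2-1}+k_1$ with $c\asymp1$. Here $k_1^{(j)}=O(\psi^{(d-1)/2-j})$ on $(0,1]$, and each $k_1^{(j)}$ grows at most polynomially at infinity. The first term contributes $c\,\Gamma(d/2)(-s)^{-d/2}$. For $k_1$, estimate trivially on $(0,1/|s|)$ and integrate by parts $d+1$ times on the rest. Both parts are $O(|s|^{-(d+1)/2})$. Finally, integrate over $\omega$. ∎

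*Proof of Theorem D.* As $\operatorname{Im}s\to-\infty$ we have $|y|\to\infty$. By Lemma 1(a), the finitely many functions $u_{\ker\gamma}(y)$ then tend to $1$. Since $M_\gamma\le M/[\gamma]$, equation (8) and Lemma 6 give
$$
\zeta_\Phi(s)=\lambda_{\mathbf 1}\,\chi(Ns-r+1)\,(K/M)^s\,(-s)^{-d/2}\bigl(1+\theta(s)\bigr),\tag{17}
$$
where, uniformly for $\operatorname{Re}s\le-1$,
$$
\theta(s)=o(1)+O\bigl(\zeta(1-\operatorname{Re}s)^r-1\bigr).
$$
Complex conjugation gives the same estimate as $\operatorname{Im}s\to+\infty$.

Choose $\sigma_0,T_0$ so that $|\theta|<1/2$ for $\operatorname{Re}s\le-\sigma_0$, $|\operatorname{Im}s|\ge T_0$, and so that $|\zeta_\Phi-1|<1/2$ for $\operatorname{Re}s\ge\sigma_0$. Since $\chi$ has no nonreal zeros or poles, the first assertion follows.

Apply the argument principle to the rectangle $[-\sigma_0,\sigma_0]\times[T_0,T]$, moving its horizontal sides slightly to avoid zeros. It contains no poles. The bottom and right sides contribute $O(1)$. The top contributes $O(\log T)$ by Backlund's argument: apply Jensen's formula to $\zeta_\Phi(s+iT)+\zeta_\Phi(s-iT)$ on a fixed disc about $\sigma_0$, using the polynomial growth from [Es]. By (17) and Stirling's formula, the change of argument down the left side is
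$$
NT\log\frac{NT}{2\pi e}+T\log\frac MK+O(1).
$$
Dividing by $2\pi$ proves the theorem. ∎
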